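\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of pinching for inverse curvature flows]
{A short proof of the pinching estimate for inverse curvature flows in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei proved that a strictly convex hypersurface in a space form, expanding with speed $F^{-\alpha}$, keeps a bounded ratio of principal curvatures if $F$ is inverse concave and its dual vanishes on the boundary of the positive cone. Here $0<\alpha\leq 1$, with $\alpha=1$ in the sphere. We give a short proof of this theorem. Near a minimum point of $\kappa_1/F$, eigenvalue interlacing traps $1/F$ between two explicit functions of the second fundamental form, and the estimate follows from the second derivative test. We use neither a tensor maximum principle nor the Hessian of the curvature function.
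\end{abstract}

\maketitle

\section{Introduction}

Let $N^{n+1}$, $n\geq 2$, be the simply connected space form of curvature $K_N\in\{-1,0,1\}$, and let $M_0=X_0(M^n)\subset N$ be a smooth, closed, strictly convex hypersurface. We study smooth solutions $X:M^n\times[0,T)\to N$ of
\begin{equation}\label{flow}
  \frac{\partial X}{\partial t}=F^{-\alpha}\nu,\qquad X(\cdot,0)=X_0 .
\end{equation}
Here $\nu$ is the outward unit normal of $M_t=X(M^n,t)$, and $F=f(\kappa)$ is a function of its principal curvatures $\kappa_1\leq\cdots\leq\kappa_n$. These take values in the domain $\Gamma_+=(0,\infty)^n$ of $f$. The hypotheses on $f$ are as follows.

\begin{assump}\label{assum}
The function $f:\Gamma_+\to(0,\infty)$ has these properties.
\begin{itemize}
\item[(i)] It is smooth, symmetric and homogeneous of degree one, with $\partial f/\partial\kappa_i>0$ for all $i$ and $f(1,\dots,1)=n$.
\item[(ii)] It is inverse concave: the dual function
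\[
  f_*(z_1,\dots,z_n)=f(z_1^{-1},\dots,z_n^{-1})^{-1}
\]
is concave on $\Gamma_+$.
\item[(iii)] The dual function $f_*$ tends to zero at $\partial\Gamma_+$.
\end{itemize}
\end{assump}

In Euclidean space, Urbas \cite{Urbas} showed that such flows with $0<\alpha\leq1$ become round after rescaling. For concave speeds, inverse curvature flows in hyperbolic space and in the sphere were studied by Gerhardt \cite{Ger11,Ger15} and Scheuer \cite{Sch15}, among others. Wei \cite{Wei} treated Assumption \ref{assum} in all three space forms. His main theorem, from which he deduces convergence in $\mathbb H^{n+1}$ and $\mathbb S^{n+1}$, is the following pinching estimate. We state it with an explicit constant.

\begin{thm}[{\cite[Theorem 1.2]{Wei}}]\label{main}
Suppose that $f$ satisfies Assumption \ref{assum}. Let $\alpha\in(0,1]$ if $K_N\in\{0,-1\}$, and let $\alpha=1$ if $K_N=1$. Then every solution of \eqref{flow} satisfies
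\[
  \kappa_n\leq C\kappa_1\qquad\text{on } M^n\times[0,T),
\]
where $C\geq1$ is determined by $f(1,\dots,1,C)=n\max_{M_0}(\kappa_n/\kappa_1)$.
\end{thm}

The purpose of this note is to give a simpler proof. As in \cite{Wei}, we show that $\min_{M_t}\kappa_1/F$ does not decrease. This quantity had been used for contracting flows by Andrews, McCoy and Zheng \cite{AMZ}, and the passage from it to pinching is also theirs.

Wei obtains the monotonicity from Andrews' tensor maximum principle \cite{And07}. In related problems that principle has been replaced by viscosity arguments. Andrews and Langford \cite{AL} and Sheng and Zhu \cite{SZ} treat the exterior ball curvature in this way, and the latter paper covers \eqref{flow} in $\mathbb R^{n+1}$. Choi and Daskalopoulos \cite[Appendix A]{CD} treat $\kappa_1/H$ under inverse mean curvature flow by a lemma of Brendle, Choi and Daskalopoulos \cite{BCD}, and Luo, Wei and Zhou \cite{LWZ} use the same lemma for a constrained flow in the sphere. For nonlinear $f$, all of these arguments must find the sign of a quadratic form in the derivatives of the second fundamental form. This form involves the Hessian of $F$ and the reciprocals of the gaps $\kappa_l-\kappa_1$.

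Our proof has no such form to estimate. We apply inverse concavity \emph{before} differentiating, to the matrix $\hat h$ obtained by deleting the first row and column of the second fundamental form $h$ (Lemma \ref{lem:alg}). Near a minimum point of $\kappa_1/F$, this bounds $1/F$ from above by diagonal entries of $\hat h^{-1}$, while the first diagonal entry of $h^{-1}$ bounds it from below. When the two bounds are differentiated, their gradient terms coincide and cancel. Repeated principal curvatures need no separate treatment, and strict monotonicity follows without the strong maximum principle.

The use of concavity in the principal radii goes back at least to \cite{Urbas}. Applying inverse concavity to the block complementary to the smallest eigenvalue is familiar, in infinitesimal form, from constant rank theorems \cite{BG}. To our knowledge, the use of interlacing to turn this into a barrier for the speed is new.

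\section{Preliminaries}\label{sec:pre}

For a positive definite symmetric matrix $A$ with eigenvalues $\kappa_1(A)\leq\cdots\leq\kappa_n(A)$, we write $F(A)=f(\kappa(A))$. We set $\dot f^k=\partial f/\partial\kappa_k$, and attach to $\lambda\in\Gamma_+$ the weights
\[
  p_k=\frac{\lambda_k\dot f^k(\lambda)}{f(\lambda)}>0 .
\]
They satisfy $\sum_kp_k=1$ by Euler's relation. If $A(s)$ is a smooth curve of symmetric matrices with $A(0)=\operatorname{diag}(\lambda)$, then at $s=0$ we have the usual first derivative formula
\begin{equation}\label{dF}
  (\log F(A))'=\sum_k p_k\frac{A_{kk}'}{\lambda_k}.
\end{equation}
Differentiating $AA^{-1}=I$ twice gives, also at $s=0$,
\begin{equation}\label{dinv}
  \lambda_k(A^{-1})_{kk}'=-\frac{A'_{kk}}{\lambda_k},\qquad
  \lambda_k(A^{-1})_{kk}''=\frac1{\lambda_k}\Big(2\sum_l\frac{(A'_{kl})^2}{\lambda_l}-A''_{kk}\Big).
\end{equation}
No summation convention is used.

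\subsection{Inverse concave functions}

We need two classical facts about a symmetric matrix $A$; see \cite[\S4.3 and \S8.7]{HJ}. Write $\hat A=(A_{kl})_{2\leq k,l\leq n}$.
\begin{itemize}
\item (Cauchy) The eigenvalues $\mu_2\leq\cdots\leq\mu_n$ of $\hat A$ satisfy $\kappa_{k-1}(A)\leq\mu_k\leq\kappa_k(A)$.
\item (Schur, Birkhoff) The diagonal of a symmetric matrix is a convex combination of the permutations of its vector of eigenvalues.
\end{itemize}

\begin{lem}\label{lem:alg}
Let $f$ satisfy (i) and (ii) of Assumption \ref{assum}, and let $\lambda\in\Gamma_+$. For every positive definite symmetric matrix $A$,
\[
  \frac{f(\lambda)}{F(A)}\leq p_1\frac{\lambda_1}{\kappa_1(A)}+\sum_{k\geq2}p_k\lambda_k(\hat A^{-1})_{kk}.
\]
\end{lem}

\begin{proof}
Put $z=\big(\kappa_1(A)^{-1},(\hat A^{-1})_{22},\dots,(\hat A^{-1})_{nn}\big)$. Then
\[
  \frac1{F(A)}\leq f_*\big(\kappa_1(A)^{-1},\mu_2^{-1},\dots,\mu_n^{-1}\big)
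  \leq f_*(z)\leq\frac1{f(\lambda)}\sum_k p_k\lambda_kz_k .
\]
The first inequality holds because $\mu_k\leq\kappa_k(A)$ and $f$ is increasing. The second is the Schur--Birkhoff fact for $\hat A^{-1}$, since $f_*$ is symmetric and concave. The third says that $f_*$ lies below its tangent plane at $(\lambda_1^{-1},\dots,\lambda_n^{-1})$. Indeed, this plane passes through the origin by homogeneity, and its slopes are $p_k\lambda_k/f(\lambda)$.
\end{proof}

\subsection{Evolution equations on the hypersurface}

Let $g$, $\nabla$ and $\mathcal W$ be the metric, connection and Weingarten map of $M_t$, and write $\psi=F^{-\alpha}$. For any normal speed $\psi$ one has (see \cite[\S3]{HP})
\[
  \partial_tg=2\psi h,\qquad
  \partial_th=-\nabla^2\psi+\psi\,h(\mathcal W\cdot,\cdot)-K_N\psi g .
\]

Fix $(x_0,t_0)$. Let $\lambda_1\leq\cdots\leq\lambda_n$ be the principal curvatures at this point, and let $e_1,\dots,e_n$ be corresponding orthonormal principal directions. Extend the $e_i$ by parallel transport along the geodesics of $M_{t_0}$ issuing from $x_0$, and then in time by $\partial_te_i=-\psi\mathcal We_i$. The resulting frame is orthonormal, and from now on $h$ denotes the matrix $h_{ij}=h(e_i,e_j)$.

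Along the geodesic with initial velocity $e_k$, the first two derivatives of this matrix at $x_0$ are $\nabla_kh$ and $\nabla_k\nabla_kh$. Its time derivative at $(x_0,t_0)$ satisfies
\begin{equation}\label{dt}
  \partial_th_{kk}=-\nabla_k\nabla_k\psi-\psi(\lambda_k^2+K_N).
\end{equation}
Finally, $\nabla h$ is totally symmetric by the Codazzi equation. The Ricci identity and the Gauss equation therefore give, at $(x_0,t_0)$,
\begin{equation}\label{simons}
\begin{aligned}
  \nabla_1\nabla_1h_{kk}-\nabla_k\nabla_kh_{11}
  &=(\nabla_1\nabla_k-\nabla_k\nabla_1)h_{1k}\\
  &=(\lambda_k-\lambda_1)(\lambda_1\lambda_k+K_N).
\end{aligned}
\end{equation}

\section{Pinching estimate}\label{sec:pinc}

Throughout this section $f$ and $\alpha$ are as in Theorem \ref{main}. In particular $0<\alpha\leq1$ and $(1-\alpha)K_N\leq0$.

\begin{lem}\label{lem:point}
Suppose that the minimum of $\kappa_1/F$ over $M_{t_0}$ is attained at $x_0$. Then, in the frame above, at $(x_0,t_0)$,
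\[
  \partial_t\log\frac{h_{11}}F\geq(1+\alpha)\,\psi\sum_{k\geq2}p_k(\lambda_k-\lambda_1).
\]
\end{lem}

\begin{proof}
On $M_{t_0}$ put $u=f(\lambda)/F$, so that $u(x_0)=1$. The hypothesis says that $\lambda_1/\kappa_1\leq u$. We combine this first with $(h^{-1})_{11}\leq1/\kappa_1$, and then with Lemma \ref{lem:alg} and $1-p_1=\sum_{k\geq2}p_k$. This gives two inequalities near $x_0$:
\begin{equation}\label{barriers}
  \lambda_1(h^{-1})_{11}\leq u,\qquad
  \sum_{k\geq2}p_k\,u\leq\sum_{k\geq2}p_k\lambda_k(\hat h^{-1})_{kk}.
\end{equation}
Here $\lambda_k$ and $p_k$ are constants, and both inequalities are equalities at $x_0$.

The rest of the computation takes place at $(x_0,t_0)$. For $k\geq2$ set
\[
  Q_k=2\sum_{l\geq2}\frac{(\nabla_kh_{1l})^2}{\lambda_l}
     =2\sum_{l\geq2}\frac{(\nabla_1h_{kl})^2}{\lambda_l};
\]
the two sums agree by the Codazzi equation. Apply the first and second derivative tests to the first inequality of \eqref{barriers} in the direction $e_k$, using \eqref{dinv}. We find $\nabla_ku=-\nabla_kh_{11}/\lambda_1$, so the term $l=1$ in \eqref{dinv} contributes $2(\nabla_ku)^2$, and
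\begin{equation}\label{lower}
  \nabla_k\nabla_ku-2(\nabla_ku)^2\geq\frac{Q_k-\nabla_k\nabla_kh_{11}}{\lambda_1}.
\end{equation}
Now apply the second derivative test to the second inequality of \eqref{barriers} in the direction $e_1$. Formula \eqref{dinv} for $\hat h$ has no term $l=1$, so
\begin{equation}\label{upper}
  \sum_{k\geq2}p_k\nabla_1\nabla_1u\leq\sum_{k\geq2}p_k\frac{Q_k-\nabla_1\nabla_1h_{kk}}{\lambda_k}.
\end{equation}

Since $\psi$ is a constant multiple of $u^\alpha$, for every $i$ we have
\[
  \frac{\nabla_i\nabla_i\psi}{\alpha\psi}=\nabla_i\nabla_iu-(1-\alpha)(\nabla_iu)^2 .
\]
This lies between $\nabla_i\nabla_iu-2(\nabla_iu)^2$ and $\nabla_i\nabla_iu$. Hence \eqref{lower} bounds $\nabla_k\nabla_k\psi$ from below, and \eqref{upper} bounds $\nabla_1\nabla_1\psi$ from above. In the following combination the terms $Q_k$ cancel, and \eqref{simons} evaluates what remains:
\begin{align*}
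  \sum_{k\geq2}p_k\Big(\frac{\nabla_k\nabla_k\psi}{\lambda_k}-\frac{\nabla_1\nabla_1\psi}{\lambda_1}\Big)
  &\geq\alpha\psi\sum_{k\geq2}p_k\frac{\nabla_1\nabla_1h_{kk}-\nabla_k\nabla_kh_{11}}{\lambda_1\lambda_k}\\
  &=\alpha\psi\sum_{k\geq2}p_k(\lambda_k-\lambda_1)\Big(1+\frac{K_N}{\lambda_1\lambda_k}\Big).
\end{align*}
Together with \eqref{dF} and \eqref{dt}, this yields
\begin{align*}
  \partial_t\log\frac{h_{11}}F
  &=\sum_{k\geq2}p_k\Big(\frac{\partial_th_{11}}{\lambda_1}-\frac{\partial_th_{kk}}{\lambda_k}\Big)\\
  &=\sum_{k\geq2}p_k\Big[\frac{\nabla_k\nabla_k\psi}{\lambda_k}-\frac{\nabla_1\nabla_1\psi}{\lambda_1}
     +\psi(\lambda_k-\lambda_1)\Big(1-\frac{K_N}{\lambda_1\lambda_k}\Big)\Big]\\
  &\geq\psi\sum_{k\geq2}p_k(\lambda_k-\lambda_1)\Big(1+\alpha-\frac{(1-\alpha)K_N}{\lambda_1\lambda_k}\Big).
\end{align*}
The lemma follows because $(1-\alpha)K_N\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
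Let $m(t)=\min_{M_t}\kappa_1/F$. Since $F\geq n\kappa_1$, we have $m\leq1/n$. We claim that $m$ is non-decreasing.

Suppose that $t_1<t_2$ and $m(t_2)\leq m(t_1)$. Then $\kappa_1/F$ attains its minimum over $M^n\times[t_1,t_2]$ at a point $(x_0,t_0)$ with $t_0>t_1$. As $h_{11}\geq\kappa_1$, with equality at this point, we have $\partial_t\log(h_{11}/F)\leq0$ there. Lemma \ref{lem:point} forces $\lambda_1=\cdots=\lambda_n$. The minimum is therefore $1/n$, so $m(t_1)=m(t_2)=1/n$. This proves the claim.

By the monotonicity and homogeneity of $f$, everywhere on $M^n\times[0,T)$,
\[
  f\Big(1,\dots,1,\frac{\kappa_n}{\kappa_1}\Big)\leq\frac F{\kappa_1}
  \leq\max_{M_0}\frac F{\kappa_1}\leq n\max_{M_0}\frac{\kappa_n}{\kappa_1}.
\]
The function $r\mapsto f(1,\dots,1,r)=f_*(1,\dots,1,r^{-1})^{-1}$ is strictly increasing and equals $n$ at $r=1$. By Assumption \ref{assum}(iii) it tends to infinity as $r\to\infty$. Thus $C$ is well defined, and $\kappa_n/\kappa_1\leq C$.
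\end{proof}

\begin{rem}
The proof shows that $m(t_2)>m(t_1)$ for $t_2>t_1$ unless $M_t$ is totally umbilic for all $t\in[t_1,t_2]$. This step does not use Assumption \ref{assum}(iii), so it also recovers the strict monotonicity in \cite[Lemma 3.2]{Wei}.
\end{rem}

\end{document}
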